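\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\Lu}{\mathcal{L}_u}
\newcommand{\Tu}{\mathcal{T}_u}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Sharp spectral conditions for symmetry]{Sharp spectral conditions for the symmetry of viscosity solutions of fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fully nonlinear elliptic equations, foliated Schwarz symmetry, principal eigenvalues, Pucci's operators, nonradial eigenfunctions}
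\subjclass[2020]{35J60, 35B06, 35P30}

\begin{abstract}
We consider viscosity solutions of a rotationally invariant, uniformly elliptic equation $F(x,D^2u)+f(|x|,u)=0$ in a ball or an annulus. Birindelli, Leoni and Pacella proved that $u$ is foliated Schwarz symmetric if $f$ is convex in $u$ and the principal eigenvalue of $\Mp+\frac{\partial f}{\partial u}$ in some half domain is nonnegative. We replace this operator by a smaller one, defined without any convexity, and the principal eigenvalue by a second eigenvalue, obtained from partitions of the half domain. In particular, the threshold $0$ can be lowered to a negative constant. If $F$ and $f$ are convex, our operator is the true linearization, and for nonradial solutions our condition is necessary and sufficient. We also answer two questions of those authors, and we show that Pucci's operator $\Mp$ has a nonradial eigenfunction in every ball and annulus.
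\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the detection, by means of eigenvalues, of the axial symmetry of viscosity solutions of
\begin{equation}\label{eq1}
\left\{\begin{array}{c}
-F(x,D^2u)=f(|x|,u)\quad\hbox{in } B,\\[1ex]
u=0\quad\hbox{on }\partial B.
\end{array}\right.
\end{equation}
Here $B\subset\R^n$, $n\geq2$, is a ball or an annulus centered at the origin. The operator $F$ is rotationally invariant, Lipschitz continuous in $x$ and uniformly elliptic with constants $0<\alpha\leq\beta$, and $f$ is of class $C^1$. These standing hypotheses are made precise in Section \ref{prel}.

The moving plane method \cite{Se,GNN}, extended to viscosity solutions by Da Lio and Sirakov \cite{DLS}, gives the radial symmetry of positive solutions in a ball when the equation depends on $|x|$ in the appropriate monotone way. In annuli, or for sign changing solutions, radial symmetry often fails, and one looks for the following weaker property.

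\begin{definition}
A function $u\in C(\overline B)$ is foliated Schwarz symmetric with respect to $p\in S^{n-1}$ if $u(x)\geq u(y)$ whenever $|x|=|y|$ and $x\cdot p\geq y\cdot p$.
\end{definition}

Thus $u$ depends only on $|x|$ and on the angle between $x$ and $p$, and it is nonincreasing in this angle. For $e\in S^{n-1}$ we write
$$H(e)=\{x\cdot e=0\},\qquad B(e)=\{x\in B:x\cdot e>0\},\qquad \sigma_e(x)=x-2(x\cdot e)e,$$
and we set $f'=\partial f/\partial u$.

When $F$ is the Laplacian, this symmetry was obtained for minimizers by symmetrization in \cite{SW,Br,BWW}. The spectral approach is due to Pacella \cite{P} and to Pacella and Weth \cite{PW}. It covers solutions of Morse index at most $n$ when $f$ or $f'$ is convex, and it rests on the sign of the first eigenvalue of the linearized operator in the half domains $B(e)$.

For fully nonlinear equations, the best result known to us is that of Birindelli, Leoni and Pacella \cite{BLP}. As a substitute for the linearization they use
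$$\Lu=\Mp+f'(|x|,u),$$
where $\Mp$ is Pucci's maximal operator, and they consider its two principal eigenvalues $\la_1^+\leq\la_1^-$. Their main theorem \cite[Theorem 1.2]{BLP} states that $u$ is foliated Schwarz symmetric if $f(|x|,\cdot)$ is convex and
\begin{equation}\label{old}
\la_1^+(\Lu,B(e))\geq0\quad\hbox{for some } e\in S^{n-1}.
\end{equation}
In the opposite direction, they show that a nonradial solution which is foliated Schwarz symmetric with respect to $p$ satisfies $\la_1^-(\Lu,B(e))\geq0$ for $e\perp p$ \cite[Theorem 4.6]{BLP}. We shall see that, already for $F=\Mp$ and $f$ affine in $u$, the first condition is not necessary and the second is not sufficient.

To close this gap we change both the operator and the eigenvalue. Fix a solution $u$. The values of $f(|x|,\cdot)$ outside $[\min u,\max u]$ play no role in \eqref{eq1}, and we always replace them by those of the tangent lines at the endpoints. This preserves convexity. We then fix $K\geq1$ such that $|f'|\leq K$. Let $J^+u(x)$ be the set of the Hessians at $x$ of the $C^2$ functions which locally touch $u$ from above at $x$. For $\varphi$ of class $C^2$ we define the \emph{secant operator}
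\begin{equation}\label{T}
\Tu[\varphi](x)=\sup_{t>0,\ X\in J^+u(x)}\frac{-F(x,X-tD^2\varphi(x))-f(|x|,u(x)-t\varphi(x))}{t},
\end{equation}
with $\sup\emptyset=-\infty$. If $f$ is convex, then $\Tu\leq\Lu$ on positive functions. If $F$ is convex too, then $u\in C^2(B)$ and $\Tu$ is the true linearization
\begin{equation}\label{true}
\Tu[\varphi]=\min_{A\in\partial F(x,D^2u)}\tr(AD^2\varphi)+f'(|x|,u)\varphi,
\end{equation}
where $\partial F$ is the subdifferential in the matrix variable.

In the manner of Berestycki, Nirenberg and Varadhan \cite{BNV}, for a domain $D\subset B$ we set
$$\la_1(\Tu,D)=\sup\{\la:\ \exists\,\varphi\in C^2(D),\ \varphi>0,\ \Tu[\varphi]+\la\varphi\leq0\hbox{ in }D\}.$$
We further define
\begin{equation}\label{nu}
\nu_2(\Tu,e)=\inf_{D_1,D_2}\max\left\{\la_1(\Tu,D_1),\ \la_1(\Tu,\sigma_e(D_2))\right\},
\end{equation}
where the infimum runs over the pairs of disjoint smooth domains $D_1,D_2\Subset B(e)$. For an operator $\Delta+c(x)$ with $c=c\circ\sigma_e$, this is the second Dirichlet eigenvalue in $B(e)$. Our main result is the following.

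\begin{theorem}\label{main}
Let $u$ be a viscosity solution of \eqref{eq1}. There exists $\delta>0$, depending only on $n,\alpha,\beta,K$ and $B$, such that each of the following statements implies the next one:
\begin{itemize}
\item[(i)] $\la_1(\Tu,B(e))\geq0$ for some $e\in S^{n-1}$;
\item[(ii)] $\la_1(\Tu,B(e))>-\delta$ for some $e\in S^{n-1}$;
\item[(iii)] $\nu_2(\Tu,e)>0$ for some $e\in S^{n-1}$;
\item[(iv)] $u$ is foliated Schwarz symmetric.
\end{itemize}
If $F(x,\cdot)$ and $f(|x|,\cdot)$ are convex and $u$ is not radial, then the four statements are equivalent.
\end{theorem}

No convexity is assumed in the first part, and the inequality in (iii) cannot be relaxed to $\nu_2\geq0$, see Remark \ref{ex1}. The theorem improves \eqref{old} even if one keeps the operator $\Lu$. Let $\nu_2^+(\Lu,e)$ be defined as in \eqref{nu}, with $\la_1^+(\Lu,\cdot)$ in place of $\la_1(\Tu,\cdot)$.

\begin{corollary}\label{cor}
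Let $u$ be a viscosity solution of \eqref{eq1}, with $f(|x|,\cdot)$ convex. If, for some $e\in S^{n-1}$,
$$\la_1^+(\Lu,B(e))>-\delta\qquad\hbox{or}\qquad\nu_2^+(\Lu,e)>0,$$
then $u$ is foliated Schwarz symmetric. The same holds for arbitrary $f$, provided that the potential $f'(|x|,u)$ of $\Lu$ is replaced by
$$c_u(x)=\sup_{t>0}\frac{f(|x|,u(x))-f(|x|,u(x)-t)}{t}.$$
\end{corollary}

For nonconvex $f$ some change of the potential is unavoidable, see Remark \ref{ex2}.

Next, we explain why $\Lu$ cannot give a characterization when $\alpha<\beta$. In Theorem \ref{rigid} we prove that, for all $F$ and $f$, a nonradial foliated Schwarz symmetric solution satisfies the strict inequalities
$$\la_1^+(\Lu,B(e))<0<\la_1^-(\Lu,B(e))\qquad\hbox{for } e\perp p.$$
Consequently, for $\alpha<\beta$, the hypotheses of \cite[Corollary 1.3 and Theorem 4.4]{BLP} force $u$ to be radial, and not just foliated Schwarz symmetric.

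Finally we turn to the spectrum of $\Mp$ in $B$. Its radial part has been described in \cite{BEQ,II}, but we are not aware of any existence result for nonradial eigenfunctions when $\alpha<\beta$. In Theorem \ref{spec} we find one, with eigenvalue strictly between $\la_1^+(\Mp,B(e))$ and $\la_1^-(\Mp,B(e))$. We also show that $\la_1^+(\Mp,B(e))$ is not a nodal eigenvalue, which settles a problem left open in \cite[Section 5]{BLP}. The symmetry question of \cite[Remark 5.2]{BLP} receives a negative answer in Remark \ref{ex1}.

Section \ref{prel} contains the hypotheses and the tools from elliptic theory. In Section \ref{first} we study $\Tu$ and prove a gap estimate between $\la_1$ and $\nu_2$. The symmetry results are proved in Section \ref{sym}, and Section \ref{appl} is devoted to the eigenvalues of $\Mp$.

\section{Preliminaries on uniformly elliptic equations}\label{prel}

Let $\mathcal S_n$ be the space of symmetric $n\times n$ matrices and $\mathcal A=\{A\in\mathcal S_n:\alpha I\leq A\leq\beta I\}$. Pucci's operators are
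$$\Mp(M)=\max_{A\in\mathcal A}\tr(AM)=\beta\sum_{\mu_i>0}\mu_i+\alpha\sum_{\mu_i<0}\mu_i,\qquad \Mm(M)=-\Mp(-M),$$
where the $\mu_i$ are the eigenvalues of $M$. As in \cite{BLP}, we assume that for all $x,y\in B$, $M,N\in\mathcal S_n$ and $O\in O(n)$
\begin{gather}
\Mm(M-N)\leq F(x,M)-F(x,N)\leq\Mp(M-N),\label{ue}\\
|F(x,M)-F(y,M)|\leq L\|M\|\,|x-y|,\label{lip}\\
F(O^tx,O^tMO)=F(x,M).\label{ri}
\end{gather}
The function $f(|x|,s)$ is of class $C^1$ in $B\times\R$, with $f$ and $f'$ continuous in $\overline B\times\R$. Solutions belong to $C(\overline B)$, and differential inequalities for continuous functions are meant in the viscosity sense \cite{CC,CIL}. If $u$ solves \eqref{eq1}, so does $u\circ O$ for every $O\in O(n)$.

We shall often meet the inequality
\begin{equation}\label{Z}
\Mp(D^2z)+K|z|\geq0.
\end{equation}
The following facts are standard; see \cite[Chapters 3--8]{CC}, \cite{CIL,T} and, for boundary regularity, \cite{SS}.

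\begin{proposition}\label{tools}
Let $D\subset B$ be open.
\begin{itemize}
\item[(i)] There is $m=m(n,\alpha,\beta,K,B)>0$ such that, if $|D|<m$, every $z\in C(\overline D)$ which satisfies \eqref{Z} in $D$ and $z\leq0$ on $\partial D$ is nonpositive.
\item[(ii)] If $D$ is connected and $z\leq0$ satisfies \eqref{Z} in $D$, then $z<0$ or $z\equiv0$.
\item[(iii)] Let $D$ be connected, $Q\subset D$ compact and $k\geq0$. There are $C,\eps_0>0$, depending only on $n,\alpha,\beta,k,Q,D$, such that every continuous $z\geq0$ with $\Mm(D^2z)\leq kz$ in $D$ satisfies
$$|\{x\in Q:z(x)\geq t\}|\leq C\big(t^{-1}\min_Qz\big)^{\eps_0}\qquad\forall\,t>0.$$
\item[(iv)] Solutions of $F(x,D^2z)=g$, with $g$ continuous and bounded, are of class $C^{1,\gamma}$ up to any smooth part of the boundary on which they vanish. If $F(x,\cdot)$ is convex or concave, they belong to $W^{2,q}_{\rm loc}$ for all $q<\infty$, and to $C^{2,\gamma}_{\rm loc}$ if $g$ is locally H\"older continuous. The corresponding a priori estimates hold.
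\item[(v)] For $k\geq0$, the equations $\mathcal M^\pm(D^2z)-kz=g$ satisfy the comparison principle, and their Dirichlet problem with continuous data is solvable in smooth bounded domains.
\end{itemize}
\end{proposition}

Let $\mathcal L=\Mp+c(x)$ with $c\in C(\overline D)$, where $D$ is a Lipschitz domain. Then $\la_1^+(\mathcal L,D)$ is the supremum of the $\la$ for which $\mathcal L[\varphi]+\la\varphi\leq0$ has a positive solution $\varphi\in C(\overline D)$, and $\la_1^-(\mathcal L,D)$ is the supremum of those for which $\mathcal L[\varphi]+\la\varphi\geq0$ has a negative one. Both are nonincreasing with respect to $D$. They are simple Dirichlet eigenvalues, with eigenfunctions $\phi_1^+>0>\phi_1^-$, and all other eigenfunctions change sign; see \cite{BEQ,Ar} and \cite[Section 2]{BLP}.

The next lemma is essentially \cite[Proposition 2.1]{DLS}. We include a proof, based on an estimate of Ishii and Lions \cite{IL}.

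\begin{lemma}\label{diff}
Let $v,w,g,h\in C(D)$ satisfy $F(x,D^2v)\geq g$ and $F(x,D^2w)\leq h$. Then $\Mp(D^2(v-w))\geq g-h$.
\end{lemma}

\begin{proof}
Let $v-w-\phi$ have a strict local maximum at $x_0$, with $\phi\in C^2$, and let $0<\eps<1$. Doubling the variables \cite[Lemma 3.1 and Theorem 3.2]{CIL}, we find $x_\eps,y_\eps\to x_0$ with $|x_\eps-y_\eps|=o(\sqrt\eps)$, and $X,Y\in\mathcal S_n$, such that
$$F(x_\eps,X+D^2\phi(x_\eps))\geq g(x_\eps),\qquad F(y_\eps,Y)\leq h(y_\eps),$$
and $X\xi\cdot\xi-Y\eta\cdot\eta\leq\frac3\eps|\xi-\eta|^2$ for all $\xi,\eta$. Thus $P=Y-X\geq0$, and the choice $\xi=(1\pm\sqrt\eps)\eta$ gives $\sqrt\eps\,\|X\|\leq3+\tr P$. By \eqref{ue} and \eqref{lip},
$$g(x_\eps)-h(y_\eps)\leq\Mp(D^2\phi(x_\eps))+o(1)(3+\tr P)-\alpha\tr P,$$
and we let $\eps\to0$.
\end{proof}

We end with two lemmas in the spirit of \cite{BNV}.

\begin{lemma}\label{slide}
Let $D\subset B$ be a domain and $v,z\in C(\overline D)$, with $v>0$ in $D$, $z\leq0$ on $\partial D$ and $z>0$ somewhere. If $z-tv$ satisfies \eqref{Z} in $D$ for all $t>0$, then $z$ is a positive multiple of $v$.
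\end{lemma}

\begin{proof}
Take a compact set $Q\subset D$ with $|D\setminus Q|<m$ and $t:=\max_Qz/v>0$. By Proposition \ref{tools} (i), $z-tv\leq0$ in $D$. This function vanishes at a point of $Q$, hence everywhere by Proposition \ref{tools} (ii).
\end{proof}

\begin{lemma}\label{barrier}
The constant $m$ can be chosen so that the following also holds. If $D\subset B$ is open and $S$ is a relatively closed subset of $D$ with $|S|<m$, there exists $\psi\in C^2(D)$ such that
$$1\leq\psi\leq2\ \hbox{ and }\ \Mp(D^2\psi)\leq0\ \hbox{ in }D,\qquad \Mp(D^2\psi)+K\psi\leq-\psi\ \hbox{ on }S.$$
\end{lemma}

\begin{proof}
Choose $g\in C^\infty(D)$ with $0\leq g\leq1$, $g=1$ on $S$ and $|\{g>0\}|<m$. Let $\chi_k\in C_c^\infty(D)$, $0\leq\chi_k\leq1$, be eventually equal to $1$ on each compact subset of $D$. In a fixed ball containing $B$, solve $\Mp(D^2\psi_k)=-2(K+1)g\chi_k$ with boundary value $1$. The Alexandrov--Bakelman--Pucci estimate gives $1\leq\psi_k\leq1+C(K+1)m^{1/n}\leq2$ if $m$ is small. By Proposition \ref{tools} (iv), a subsequence converges in $C^2_{\rm loc}(D)$, and the limit has the required properties.
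\end{proof}

\section{First properties of the secant operator}\label{first}

Let $u$ be a solution of \eqref{eq1}. By Proposition \ref{tools} (iv), $u\in C^1(\overline B)$. We denote by $\mathcal W$ the closure in $C(\overline B)$ of
$$\{a(u-u\circ O):\ a>0,\ O\in O(n)\}.$$
Its elements vanish on $\partial B$. For $e\in S^{n-1}$ and $\xi\perp e$, it contains the functions
$$w_e=u-u\circ\sigma_e,\qquad v_{e,\xi}=(x\cdot e)\,\partial_\xi u-(x\cdot\xi)\,\partial_eu,$$
the latter being a limit of difference quotients along rotations. Lemma \ref{diff} gives
$$\Mp(D^2(u-u\circ O))\geq f(|x|,u\circ O)-f(|x|,u).$$
By the stability of subsolutions, every element of $\mathcal W$ satisfies \eqref{Z} in $B$, and so does $-w_e=w_e\circ\sigma_e$. For the same reason, as in \cite[Lemma 3.1]{BLP},
\begin{equation}\label{jac}
\Lu[v_{e,\xi}]\geq0\quad\hbox{and}\quad\Lu[-v_{e,\xi}]\geq0\quad\hbox{in }B.
\end{equation}

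\begin{lemma}\label{calc}
Let $D\subset B$ be a domain and $\varphi,\psi\in C^2(D)$.
\begin{itemize}
\item[(i)] We have $\Tu[0]\leq0$, $\Tu[a\varphi]=a\Tu[\varphi]$ for $a>0$, and
$$\Tu[\varphi+\psi]\leq\Tu[\varphi]+\Mp(D^2\psi)+K|\psi|.$$
\item[(ii)] If $\Tu[\varphi]+\la\varphi\leq0$ in $D$, then for all $w\in\mathcal W$ and $t>0$
$$\Mp(D^2(w-t\varphi))+K|w-t\varphi|\geq\la t\varphi\quad\hbox{in }D.$$
\item[(iii)] If $D$ is Lipschitz, then $\la_1(\Tu,D)\geq\la_1^+(\Mp+c_u,D)$. If $f(|x|,\cdot)$ is convex, then $c_u=f'(|x|,u)$.
\item[(iv)] If $F(x,\cdot)$ and $f(|x|,\cdot)$ are convex, then $u\in C^2(B)$ and \eqref{true} holds.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This follows from \eqref{T}, \eqref{ue} and the inequality
\begin{equation}\label{sub}
F(x,X)+f(|x|,u(x))\geq0\qquad\forall\,X\in J^+u(x).
\end{equation}

(ii) Set $v=u-t\varphi$. If $\phi$ touches $v$ from above at $x$, then $D^2\phi(x)+tD^2\varphi(x)\in J^+u(x)$. Hence $F(x,D^2v)+f(|x|,v)\geq\la t\varphi$. Lemma \ref{diff}, applied to $v$ and $u\circ O$, gives the claim for $w=u-u\circ O$. For $w=a(u-u\circ O)$ we use $t/a$ in place of $t$ and multiply by $a$. The general case follows by stability.

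(iii) Since $f'$ is uniformly continuous, $c_u$ is the supremum of a bounded equicontinuous family, so it is continuous in $\overline B$. By \eqref{sub} and \eqref{ue}, $\Tu[\varphi]\leq\Mp(D^2\varphi)+c_u\varphi$ for $\varphi>0$. Take a smooth $c$ with $c_u\leq c\leq c_u+\eps$. The positive eigenfunction of $\Mp+c$ belongs to $C^2(D)$, and therefore
$$\la_1(\Tu,D)\geq\la_1^+(\Mp+c,D)\geq\la_1^+(\Mp+c_u,D)-\eps.$$
For convex $f$, the quotient defining $c_u$ is nonincreasing in $t$, so $c_u=f'(|x|,u)$.

(iv) By Proposition \ref{tools} (iv), $u\in C^2(B)$. By ellipticity we may take $X=D^2u(x)$ in \eqref{T}. The numerator is then a concave function of $t$ which vanishes at $0$. So the supremum is its right derivative at $0$, which is \eqref{true}.
\end{proof}

The following lemma is a form of Serrin's sweeping principle.

\begin{lemma}\label{nodal}
Let $w\in\mathcal W$ and let $G$ be a connected component of $\{w>0\}$. For every $\la>0$ there is a smooth domain $D\Subset G$ with $\la_1(\Tu,D)\leq\la$.
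\end{lemma}

\begin{proof}
Fix $0<a<\sup_Gw$ so small that $S=\{x\in G:w\leq a\}$ has measure less than $m$, and let $\psi\in C^2(G)$ be given by Lemma \ref{barrier}. Take $\eta>0$ with $2(K+\la)\eta<\la a$. Since $w=0$ on $\partial G$, the set $Q=\{x\in G:w\geq\eta\}$ is compact. Let $D\Subset G$ be a smooth domain containing $Q$.

Suppose that $\Tu[\varphi]+\la\varphi\leq0$ for some positive $\varphi\in C^2(D)$. The function $w-\eta\psi$ is negative in $D\setminus Q$ and, as $2\eta<a$, positive somewhere in $Q$. Thus $(w-\eta\psi)/\varphi$ attains a positive maximum $t$ at some $x_0\in D$. This means that $\eta\psi$ touches $w-t\varphi$ from above at $x_0$. By Lemma \ref{calc} (ii), at this point
$$\eta\big(\Mp(D^2\psi)+K\psi\big)\geq\la t\varphi=\la(w-\eta\psi)>0.$$
Hence $x_0\notin S$, and so $2K\eta\geq\la(a-2\eta)$. This contradicts the choice of $\eta$.
\end{proof}

We come to the gap estimate. For linear operators, a quantitative form of the strict monotonicity of $\la_1$ with respect to the domain goes back to \cite{BNV}. Here no eigenfunction is available, so we modify a supersolution directly.

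\begin{proposition}\label{gap}
There exists $\delta=\delta(n,\alpha,\beta,K,B)>0$ such that, for all $e\in S^{n-1}$,
$$\nu_2(\Tu,e)\geq\min\{\la_1(\Tu,B(e)),0\}+\delta.$$
\end{proposition}

\begin{proof}
Let $\la\in[-K,0]$ and $\varphi\in C^2(B(e))$ satisfy $\varphi>0$ and $\Tu[\varphi]+\la\varphi\leq0$. Since $\Tu[1]\leq K$, such $\la$ exist, and their supremum is $\min\{\la_1(\Tu,B(e)),0\}$. Let $D_1,D_2$ be as in \eqref{nu}. We have to show that the maximum in \eqref{nu} is at least $\la+\delta$, for a suitable $\delta\in(0,1)$.

If $|D_2|<m$, then Lemma \ref{barrier} with $S=D=\sigma_e(D_2)$ and Lemma \ref{calc} (i) give $\la_1(\Tu,\sigma_e(D_2))\geq1$. So we assume $|D_2|\geq m$, and we prove that $\la_1(\Tu,D_1)\geq\la+\delta$.

Fix smooth domains $\omega_0\Subset\omega\Subset B(e)$ with $|B(e)\setminus\omega_0|<m/4$. Up to a rotation, they depend only on $B$ and $m$. The constants $b$ and $C_0$ below depend only on $n,\alpha,\beta,K,B$.

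Let $E\subset D_2\cap\omega_0$ be a finite union of disjoint closed balls with $|E|\geq m/2$, and let $\zeta\in C(\overline\omega)\cap C^2(\omega\setminus E)$ solve
$$\Mm(D^2\zeta)=(2K+1)\zeta\ \hbox{ in }\omega\setminus E,\qquad\zeta=1\ \hbox{ on }E,\qquad\zeta=0\ \hbox{ on }\partial\omega.$$
Then $0\leq\zeta\leq1$. The points of $E$ are maximum points of $\zeta$, so $\Mm(D^2\zeta)\leq(2K+1)\zeta$ in the whole of $\omega$. By Proposition \ref{tools} (iii), $\zeta\geq2b$ in $\omega_0$ for some $b>0$. The function $h=((\zeta-b)^+)^3$, extended by zero, is of class $C^2$ in $B(e)\setminus E\supset D_1$, and
$$0\leq h\leq1,\qquad h\geq b^3\ \hbox{ in }\omega_0,\qquad\Mm(D^2h)\geq(2K+1)h\ \hbox{ in }D_1.$$

Normalize $\varphi$ by $\min_{\overline\omega}\varphi=2$, so that $\varphi_1=\varphi-h$ is positive. By Lemma \ref{calc} (i), and since $\la\geq-K$,
\begin{equation}\label{gain}
\Tu[\varphi_1]\leq-\la\varphi-(K+1)h\leq-\la\varphi_1-h\quad\hbox{in }D_1.
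\end{equation}
Lemma \ref{calc} (ii) with $w=0$ gives $\Mm(D^2\varphi)\leq2K\varphi$. By Proposition \ref{tools} (iii), there is $C_0$ such that $|\{x\in\omega:\varphi\geq C_0\}|<m/4$. Hence
$$S=\{x\in D_1:\ x\notin\omega_0\ \hbox{ or }\ \varphi(x)\geq C_0\}$$
is relatively closed in $D_1$ and $|S|<m$. In $D_1\setminus S$ we have $h\geq\kappa\varphi_1$, where $\kappa=b^3/C_0$.

It remains to spread this gain over $S$. Let $\psi\in C^2(D_1)$ be given by Lemma \ref{barrier}, and set
$$\delta=\frac{\kappa}{\kappa+K+1},\qquad\varphi_2=\varphi_1^{1-\delta}\psi^\delta.$$
For each $x_0\in D_1$, by the inequality between the means, the function
$$\varphi_2(x_0)\left((1-\delta)\frac{\varphi_1}{\varphi_1(x_0)}+\delta\frac{\psi}{\psi(x_0)}\right)$$
touches $\varphi_2$ from above at $x_0$. Using Lemma \ref{calc} (i), \eqref{gain} and $\la\leq0$, we obtain in $D_1$
$$\frac{\Tu[\varphi_2]}{\varphi_2}\leq-\la-(1-\delta)\frac h{\varphi_1}+\delta\,\frac{\Mp(D^2\psi)+K\psi}{\psi}.$$
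On $S$ the right hand side is at most $-\la-\delta$. Outside $S$ it is at most $-\la-(1-\delta)\kappa+\delta K=-\la-\delta$. Therefore $\la_1(\Tu,D_1)\geq\la+\delta$.
\end{proof}

\section{Foliated Schwarz symmetry: sufficient and necessary conditions}\label{sym}

In this section we prove Theorem \ref{main}, and then we examine the eigenvalues of $\Lu$ at a symmetric solution. We start with two known criteria. The first is the outcome of the rotating plane method, see \cite{PW,SaW}, and the second is contained in \cite[Proposition 4.3]{BLP}. We give short proofs.

\begin{lemma}\label{rot}
Let $u$ solve \eqref{eq1}, and assume that $w_{e_0}\geq0$ and $w_{e_0}\not\equiv0$ in $B(e_0)$ for some $e_0$. Then $b=\int_Bx\,u\,dx\neq0$, the solution $u$ is foliated Schwarz symmetric with respect to $p=b/|b|$, and
\begin{equation}\label{strict}
w_e>0\ \hbox{ in }B(e)\qquad\hbox{whenever }e\cdot p>0.
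\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal P=\{e\in S^{n-1}:w_e>0\hbox{ in }B(e)\}$. By Proposition \ref{tools} (ii), $e_0\in\mathcal P$. Given $e\in\mathcal P$, take a compact set $Q\subset B(e)$, $Q\neq\emptyset$, with $|B(e)\setminus Q|<m$. For $e'$ close to $e$ we have $Q\subset B(e')$ and $w_{e'}>0$ on $Q$. Proposition \ref{tools} (i), (ii), applied to $-w_{e'}$, give $e'\in\mathcal P$. So $\mathcal P$ is open.

The identity
$$b\cdot e=\int_{B(e)}(x\cdot e)\,w_e\,dx$$
shows that $b\neq0$ and that $\mathcal P$ lies in the hemisphere $\{e\cdot p>0\}$. If $e\in\overline{\mathcal P}$ belongs to this hemisphere, then $w_e\geq0$ in $B(e)$ and, by the same identity, $w_e\not\equiv0$. Thus $e\in\mathcal P$. The hemisphere is connected, and \eqref{strict} follows.

By continuity, $w_e\geq0$ in $B(e)$ whenever $e\cdot p\geq0$. If $|x|=|y|$, $x\neq y$ and $x\cdot p\geq y\cdot p$, the choice $e=(x-y)/|x-y|$ gives $u(x)\geq u(y)$.
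\end{proof}

If $u$ is a nonradial solution, foliated Schwarz symmetric with respect to some $p$, then the lemma applies with $e_0=p$, and $b$ is a positive multiple of $p$. Hence \eqref{strict} holds for every such solution.

\begin{lemma}\label{even}
Assume that $w_e\equiv0$ and that no $v_{e,\xi}$, $\xi\perp e$, changes sign in $B(e)$. Then $u$ is foliated Schwarz symmetric.
\end{lemma}

\begin{proof}
The linear functional $\xi\mapsto\int_{B(e)}v_{e,\xi}$ vanishes at $\xi$ only if $v_{e,\xi}\equiv0$ in $B(e)$, and hence in $B$. So there is a unit vector $p\perp e$ such that $v_{e,p}\geq0$ in $B(e)$ and $v_{e,\xi}\equiv0$ for all $\xi$ orthogonal to $e$ and $p$. Thus $u$ is invariant under $\sigma_e$ and under the rotations of the planes spanned by $e$ and any such $\xi$. One of these maps sends a given point $x$ to $(x\cdot p)p+|x-(x\cdot p)p|\,e$. Therefore $u$ depends only on $|x|$ and $x\cdot p$. Finally, for $0<\theta<\pi$, we have $\frac d{d\theta}u(r\cos\theta\,p+r\sin\theta\,e)=-v_{e,p}\leq0$.
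\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ from Proposition \ref{gap}. Then (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii).

Assume that $\nu_2(\Tu,e)>0$. We claim that no $w\in\mathcal W$ with $w\circ\sigma_e=-w$ changes sign in $B(e)$. Otherwise, since $w=0$ on $H(e)$, the half domain $B(e)$ would contain a component $G_1$ of $\{w>0\}$ and a component $G_2$ of $\{w<0\}$. The set $\sigma_e(G_2)$ is also a component of $\{w>0\}$. For any $\la>0$, Lemma \ref{nodal} then provides smooth domains $D_i\Subset G_i$ with
$$\la_1(\Tu,D_1)\leq\la,\qquad\la_1(\Tu,\sigma_e(D_2))\leq\la.$$
They are disjoint, so $\nu_2(\Tu,e)\leq0$, a contradiction.

If $w_e\not\equiv0$, the claim allows us to apply Lemma \ref{rot} with $e_0=e$ or $e_0=-e$. If $w_e\equiv0$, all the functions $v_{e,\xi}$ are odd with respect to $\sigma_e$, and we apply Lemma \ref{even}. In both cases (iv) holds.

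Finally, let $F$ and $f$ be convex, and let $u$ be nonradial and foliated Schwarz symmetric with respect to $p$. Take $e$ with $e\cdot p<0$. By \eqref{strict} and Lemma \ref{calc} (iv), $\varphi=u\circ\sigma_e-u$ is positive and of class $C^2$ in $B(e)$. Both $u$ and $u+\varphi$ solve the equation. By convexity, for every $A\in\partial F(x,D^2u)$,
$$0=F(x,D^2u+D^2\varphi)+f(|x|,u+\varphi)\geq\tr(AD^2\varphi)+f'(|x|,u)\varphi\geq\Tu[\varphi].$$
Hence $\la_1(\Tu,B(e))\geq0$, which is (i).
\end{proof}

Corollary \ref{cor} follows from Theorem \ref{main} and Lemma \ref{calc} (iii).

We now pass to the eigenvalues of $\Lu$. If $\alpha=\beta$, a nonradial solution which is foliated Schwarz symmetric with respect to $p$ has $\la_1^\pm(\Lu,B(e))=0$ for $e\perp p$ \cite[Remark 4.7]{BLP}. If $\alpha<\beta$, neither equality can hold.

\begin{theorem}\label{rigid}
Let $\alpha<\beta$, and let $u$ be a nonradial solution of \eqref{eq1}, foliated Schwarz symmetric with respect to $p$. Then, for every unit vector $e\perp p$,
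$$\la_1^+(\Lu,B(e))<0<\la_1^-(\Lu,B(e)).$$
\end{theorem}

\begin{proof}
Put $c=f'(|x|,u)$ and $v=v_{e,p}$. In $B(e)$ the function $v$ is nonnegative and not identically zero, hence positive by Proposition \ref{tools} (ii). It vanishes on $\partial B(e)$. Let $\phi_1^\pm$ be the principal eigenfunctions of $\Lu$ in $B(e)$.

If $\la_1^+\geq0$, then $\Lu[\phi_1^+]\leq0$. By \eqref{jac} and Lemma \ref{diff} for $\Mp$, the function $v-t\phi_1^+$ satisfies \eqref{Z} for all $t>0$. By Lemma \ref{slide}, $v$ is a positive multiple of $\phi_1^+$. Likewise, if $\la_1^-\leq0$, then $\Lu[\phi_1^-]\leq0$, the function $-\phi_1^--tv$ satisfies \eqref{Z}, and $-v$ is a positive multiple of $\phi_1^-$. Thus, if the statement fails, one of the functions $V=\pm v$ is both a subsolution and a supersolution:
\begin{equation}\label{V}
\Mp(D^2V)+cV=0\ \hbox{ in }B(e),\qquad V=0\ \hbox{ on }\partial B(e).
\end{equation}
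We show that this forces $V\equiv0$, a contradiction.

By Proposition \ref{tools} (iv), $V\in W^{2,q}_{\rm loc}(B(e))$ for all $q<\infty$, and $V$ is of class $C^1$ up to $H(e)\cap B$. Functions in $W^{2,q}_{\rm loc}$, $q>n$, are twice differentiable almost everywhere, so for them viscosity inequalities hold almost everywhere.

\smallskip
\emph{The case $n\geq3$.} By axial symmetry, outside the axis $\R p$ we have $V=(x\cdot e)h$, where $h$ depends only on $|x|$ and $x\cdot p$. Hence $h\in W^{2,q}_{\rm loc}(B\setminus\R p)$. The potential $c$ is axially symmetric too. Rotating \eqref{V} about the axis, we find that for each unit vector $\xi\perp p$
\begin{equation}\label{xi}
\Mp\big(\xi\otimes Dh+Dh\otimes\xi+(x\cdot\xi)D^2h\big)+c\,(x\cdot\xi)h=0
\end{equation}
almost everywhere in $B(\xi)$. We use this for a countable dense set of vectors $\xi$. By continuity in $\xi$, for almost every $x$ identity \eqref{xi} holds for all unit vectors $\xi\perp p$ with $x\cdot\xi\geq0$.

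As $n\geq3$, we can choose $\xi$ orthogonal to both $p$ and $x$, and hence to $Dh(x)$. Then \eqref{xi} reads $(\beta-\alpha)|Dh(x)|=0$. So $V$ is a constant multiple of $x\cdot e$. Since it vanishes on $\partial B$, it is zero.

\smallskip
\emph{The case $n=2$.} Measuring the angle from $p$ or from $-p$, we choose polar coordinates in which $B(e)=\{R_0<r<R,\ 0<\theta<\pi\}$ and $V=u_\theta$. Let $N(r,\theta)$ be the matrix of $D^2V$ in the orthonormal polar frame. Then
$$N_{12}=Z_\theta,\qquad\hbox{where } Z=(V/r)_r.$$
The function $Z$ is continuous up to $\theta=0$ and $\theta=\pi$, where it vanishes.

For $0<\tau<\pi$ consider, in the sector $0<\theta<\pi-\tau$,
$$W(r,\theta)=u(r,\theta+\tau)-u(r,\theta)=\int_\theta^{\theta+\tau}V(r,s)\,ds.$$
This function belongs to $W^{2,q}_{\rm loc}$, and its Hessian in the polar frame is $\int_\theta^{\theta+\tau}N\,ds$. By Lemma \ref{diff} and \eqref{V}, almost everywhere
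$$\Mp\Big(\int_\theta^{\theta+\tau}N\,ds\Big)\geq-\int_\theta^{\theta+\tau}cV\,ds=\int_\theta^{\theta+\tau}\Mp(N)\,ds.$$
Taking $\tau$ rational and using continuity in the endpoints, we get for almost every $r$
$$\Mp\Big(\int_JN(r,s)\,ds\Big)\geq\int_J\Mp(N(r,s))\,ds\qquad\hbox{for all intervals }J\Subset(0,\pi).$$
Fix such an $r$, for which moreover $Z(r,\cdot)$ is locally absolutely continuous and \eqref{V} holds for almost every $\theta$. If $A\in\mathcal A$ realizes the maximum defining the left hand side, then
\begin{equation}\label{opt}
\tr(AN(r,\theta))=\Mp(N(r,\theta))
\end{equation}
for almost every $\theta\in J$. By compactness of $\mathcal A$, a single matrix $A=A(r)$ satisfies \eqref{opt} for almost every $\theta\in(0,\pi)$.

Suppose that $A$ is a multiple of the identity. Since $\alpha<\beta$, \eqref{opt} prevents $N$ from having eigenvalues of opposite signs. Hence $\alpha|N_{12}|\leq|\Mp(N)|\leq K|V|$.

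Suppose that it is not. The matrices $O^tAO$ belong to $\mathcal A$, and their traceless parts describe a whole circle in the plane of traceless symmetric matrices. By \eqref{opt}, the traceless part of $N$ is then a nonnegative multiple of that of $A$. So $N_{12}(r,\cdot)$ does not change sign, and $Z(r,\cdot)$ is monotone. As it vanishes at $0$ and at $\pi$, it is zero.

In both cases $|Z(r,\theta)|\leq\frac K\alpha\int_0^\theta|V(r,s)|\,ds$. Set $y(\theta)=\sup_r|V(r,\theta)|$. Integrating in $r$ and using $V(R,\theta)=0$, we obtain
$$y(\theta)\leq\frac{KR^2}\alpha\int_0^\theta y(s)\,ds.$$
By Gronwall's lemma, $V\equiv0$.
\end{proof}

In \cite{BLP}, the condition that the Morse index be at most one is replaced by the nonnegativity of
$$\mu_2^+(\Lu,B)=\inf_{D\subset B}\max\{\la_1^+(\Lu,D),\la_1^+(\Lu,B\setminus\overline D)\}.$$
For $\alpha<\beta$ and convex $f$, only radial solutions can satisfy this condition.

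\begin{corollary}\label{radial}
Let $\alpha<\beta$. A solution $u$ of \eqref{eq1} is radial in each of the following cases:
\begin{itemize}
\item[(i)] $u=u\circ\sigma_e$ and $\la_1^+(\Lu,B(e))\geq0$ for some $e$;
\item[(ii)] $f(|x|,\cdot)$ is convex and $\mu_2^+(\Lu,B)\geq0$.
\end{itemize}
\end{corollary}

\begin{proof}
In both cases $u$ is foliated Schwarz symmetric with respect to some $p$, by \cite[Theorem 4.4 and Corollary 1.3]{BLP}. Suppose that it is not radial. In case (i), \eqref{strict} gives $e\perp p$, against Theorem \ref{rigid}. In case (ii), Theorem \ref{rigid} and the choice $D=B(e)$ with $e\perp p$ give $\mu_2^+<0$.
\end{proof}

We conclude the section with the examples announced in the Introduction.

\begin{remark}\label{ex1}
Let $B$ be the unit ball, and let $-\Delta\chi=\kappa\chi$ in $B$, $\chi=0$ on $\partial B$. For small $\eps>0$, the function $u=1-|x|^2+\eps\chi$ has negative definite Hessian. It therefore solves \eqref{eq1} with
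$$F=\Mp,\qquad f(|x|,s)=2n\alpha+\alpha\kappa\,(s-1+|x|^2).$$
Here $\Tu=\alpha(\Delta+\kappa)$ and $\Lu=\Mp+\alpha\kappa$, so their eigenvalues in $B(e)$ do not depend on $e$.

(a) Let $\kappa$ be the first Dirichlet eigenvalue of the half ball and $\chi=a(|x|)x_1$, with $a>0$. Then $u$ is nonradial and foliated Schwarz symmetric, and $\la_1(\Tu,B(e))=0$. By Theorem \ref{rigid}, condition \eqref{old} fails in every direction as soon as $\alpha<\beta$.

(b) Let $\kappa$ be the second Dirichlet eigenvalue of the half ball. By the interlacing of the zeros of Bessel functions, we can take $\chi=a(|x|)x_1x_2$. Then $u$ is even and nonradial, so it is not foliated Schwarz symmetric. By the min-max principle, $\nu_2(\Tu,e)\geq0$ for all $e$. Thus the strict inequality in Theorem \ref{main} (iii) is needed.

(c) Keep $u$ as in (b), and let $\kappa_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $B$. Since $\Mp\geq\beta\Delta$, we have $\la_1^-(\Lu,B)\geq\beta\kappa_1-\alpha\kappa$. If $\beta/\alpha>\kappa/\kappa_1$, it follows that $\la_1^-(\Lu,B(e))>0$ for all $e$, and that
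$$\gamma_2^+(\Lu,B):=\inf_{D\subset B}\max\{\la_1^+(\Lu,D),\la_1^-(\Lu,B\setminus\overline D)\}>0.$$
Hence $\gamma_2^+\geq0$ does not imply foliated Schwarz symmetry. This answers the question in \cite[Remark 5.2]{BLP}.
\end{remark}

\begin{remark}\label{ex2}
Without convexity, \eqref{old} is not sufficient even for the Laplacian. For large $l$, minimize $\int|DU|^2/\|U\|_4^2$ on the cylinder $(0,1)\times(\R/4l\mathbb Z)$, with Dirichlet conditions. After Steiner symmetrization and scaling, we get a positive solution $U(s,y)$ of $-\Delta U=U^3$ which is nonincreasing in $|y|\in[0,2l]$. Its $H^1$ norm is bounded independently of $l$, as one sees by using a fixed test function. By local elliptic estimates, so is its Lipschitz norm.

Monotonicity gives $\int_0^1U^2(s,y)\,ds\leq C/l$ for $l\leq|y|\leq2l$. Hence $3U^2\leq1$ in this region if $l$ is large. On the other hand, $\max U\geq\pi$ by Poincar\'e's inequality, so $U$ depends on $y$.

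Extend $U$ to $|s|<1$ as an odd function of $s$, and set $u(x)=U(s,y)$ for $x=\exp(\eps(s+iy))$, where $\eps=\pi/(2l)$. Then $-\Delta u=(\eps|x|)^{-2}u^3$ in a planar annulus, with zero boundary values. The test function $\cos(\pi s/2)$ shows that the linearized operator has positive principal eigenvalue in the half annulus $l<|y|\leq2l$. But $u$ is not foliated Schwarz symmetric, because a nonconstant function $U(s,\cdot)$ and its opposite $U(-s,\cdot)$ cannot both be nonincreasing in the same polar angle.
\end{remark}

\section{Applications to the spectrum of Pucci's operator}\label{appl}

Throughout this section $\alpha<\beta$. We consider
\begin{equation}\label{eig}
\Mp(D^2\psi)+\la\psi=0\ \hbox{ in }B,\qquad\psi=0\ \hbox{ on }\partial B.
\end{equation}
An eigenvalue is called nodal if it has a sign changing eigenfunction. Let $\Lambda_2$ be the infimum of the nodal eigenvalues. Its relevance for the solvability of the Dirichlet problem was shown by Armstrong \cite{Ar}.

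Set $\tilde\la_1^\pm=\la_1^\pm(\Mp,B(e))$. By \cite[Theorem 5.3]{BLP}, $\Lambda_2\geq\tilde\la_1^+$, and every eigenvalue with a radial sign changing eigenfunction is larger than $\tilde\la_1^+$. Whether $\tilde\la_1^+$ is itself a nodal eigenvalue, as it is for the Laplacian, was left open there.

\begin{theorem}\label{spec}
Problem \eqref{eig} has a nonradial, sign changing, foliated Schwarz symmetric eigenfunction. Its eigenvalue $\la$ satisfies
$$\tilde\la_1^+<\Lambda_2\leq\la<\tilde\la_1^-.$$
In particular, $\tilde\la_1^+$ is not a nodal eigenvalue.
\end{theorem}

We shall deform $\Mp$ into the Laplacian through the convex operators
$$\mathcal M_s=(1-s)\alpha\Delta+s\Mp,\qquad0\leq s\leq1,$$
and compute a fixed point index among foliated Schwarz symmetric functions. The use of the index in cones of angularly monotone functions goes back to Dancer \cite{D}.

All the operators $\mathcal M_s$ satisfy \eqref{ue}--\eqref{ri} with the same $\alpha$ and $\beta$. By Theorem \ref{rigid}, if $\mathcal M_s$ has a nonradial foliated Schwarz symmetric eigenfunction with eigenvalue $\la$, then
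\begin{equation}\label{window}
\tilde\la_1^+<\la<\tilde\la_1^-.
\end{equation}
Such an eigenfunction changes sign, since the principal eigenfunctions are radial by simplicity.

\begin{lemma}\label{comp}
Let $\psi_k$ be sign changing eigenfunctions of $\mathcal M_{s_k}$ in $B$, with $\|\psi_k\|_\infty=1$ and bounded eigenvalues $\la_k$. Along a subsequence, $s_k\to s$, $\la_k\to\la$ and $\psi_k\to\psi$ in $C^1(\overline B)\cap C^2_{\rm loc}(B)$, where $\psi$ is a sign changing eigenfunction of $\mathcal M_s$ with eigenvalue $\la$. If the $\psi_k$ are nonradial and foliated Schwarz symmetric with respect to $p$, then $\psi$ is not radial.
\end{lemma}

\begin{proof}
The convergence follows from Proposition \ref{tools} (iv). Take $K\geq\sup|\la_k|$. The functions $\pm\psi_k$ satisfy \eqref{Z}, so $|\{\pm\psi_k>0\}|\geq m$. If $\psi$ did not change sign, it would have a strict sign in $B$ by Proposition \ref{tools} (ii), and one of these measures would tend to zero.

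For the last statement we adapt an idea of Aftalion and Pacella \cite{AP}. Suppose that $\psi=\psi(r)$ is radial. It changes sign and vanishes on $\partial B$. If $B$ is an annulus, there are therefore interior radii $r_1<r_0<r_2$ and $\varsigma\in\{\pm1\}$ with
$$\varsigma\psi'(r_0)>0,\qquad\varsigma\psi'(r_1)<0,\qquad\varsigma\psi'(r_2)<0,$$
and we set $D=B(e)\cap\{r_1<|x|<r_2\}$, with $e\perp p$. If $B$ is a ball, there are interior radii $0<r_0<r_2$ with the same properties, and we set $D=B(e)\cap\{|x|<r_2\}$.

The functions $z_k=\varsigma\,\partial_e\psi_k$ vanish on $H(e)$ and converge in $C^1_{\rm loc}(B)$. Hence $z_k/(x\cdot e)\to\varsigma\psi'(|x|)/|x|$ uniformly in $\overline D\cap B(e)$. For large $k$ we thus have
$$z_k\leq0\ \hbox{ on }\partial D,\qquad z_k(r_0e)>0,\qquad z_k(r_2e)<0.$$
As in the proof of Theorem \ref{rigid}, $v_k=(x\cdot e)\partial_p\psi_k-(x\cdot p)\partial_e\psi_k$ is positive in $B(e)$. For every $t$, the function $z_k-tv_k$ is the derivative of $\psi_k$ along a one-parameter group of rigid motions, and these motions preserve the equation. Applying Lemma \ref{diff} to the difference quotients, we see that $z_k-tv_k$ satisfies \eqref{Z} in $D$. By Lemma \ref{slide}, $z_k$ is a positive multiple of $v_k$ in $\overline D$. This contradicts $z_k(r_2e)<0$.
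\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
Fix $p\in S^{n-1}$. Let $\la_*$ be the least Dirichlet eigenvalue of $-\alpha\Delta$ on functions with zero spherical means. By separation of variables, it has an eigenfunction $\psi_*=a(|x|)\,x\cdot p$ with $a>0$, which we normalize in $L^2(B)$.

Let $\mathcal C\subset C(\overline B)$ be the closed convex cone of the functions which are foliated Schwarz symmetric with respect to $p$. Equivalently, $g\in\mathcal C$ if $g\geq g\circ\sigma_e$ in $B(e)$ whenever $e\cdot p\geq0$. The functional
$$\ell(g)=\int_B\psi_*\,g=\int_{B(p)}\psi_*\,(g-g\circ\sigma_p)$$
is nonnegative on $\mathcal C$, and there it vanishes exactly on the radial functions.

Let $G_sg$ be the solution of $-\mathcal M_s(D^2z)=g$ in $B$, $z=0$ on $\partial B$. By Proposition \ref{tools} (iv), (v) and stability, the map $(s,g)\mapsto G_sg$ is continuous and compact from $[0,1]\times C(\overline B)$ to $C^1(\overline B)$. Comparing $G_sg$ with its reflection in $B(e)$, we see that $G_s\mathcal C\subset\mathcal C$. If $G_sg$ is radial, then $G_sg=G_s(g\circ O)$ for all $O\in O(n)$, so $g$ is radial by Lemma \ref{diff}. Therefore
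$$\Phi_s(g)=\frac{G_sg}{\ell(G_sg)}$$
maps into itself the closed convex subset
$$X=\{g\in\mathcal C\cap C^1(\overline B):\ell(g)=1\}$$
of $C^1(\overline B)$. A bounded subset of $X$ has compact closure in $C(\overline B)$, contained in $\mathcal C\cap\{\ell=1\}$. On such a set the denominator is thus bounded away from zero, uniformly in $s$. Hence $\Phi$ is a compact homotopy.

A fixed point of $\Phi_s$ is a nonradial eigenfunction of $\mathcal M_s$ lying in $\mathcal C$, so its eigenvalue satisfies \eqref{window}. The fixed points are bounded in $C^1(\overline B)$, uniformly in $s$. Otherwise, by the a priori estimates, there would be fixed points $g_k$ with $\|g_k\|_\infty\to\infty$. By Lemma \ref{comp}, a subsequence of $g_k/\|g_k\|_\infty$ would converge to a nonradial $\psi\in\mathcal C$ with $\ell(\psi)=0$, which is impossible. It follows that the fixed point index of $\Phi_s$ relative to $X$, on a large ball, does not depend on $s$; see \cite[Section 11]{Am} for the properties of the index.

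We compute it at $s=0$. The operator $G_0$ is linear and symmetric, so $\Phi_0=\la_*G_0$ on $X$. Let $\mathcal R$ be the space of radial functions in $C^1(\overline B)$. Then $I-\la_*G_0$ is injective on $\mathcal R$. Indeed, a nonzero element $\rho$ of its kernel would give an unbounded line $\psi_*+\R\rho$ of fixed points.

Let $\Pi$ denote the spherical mean, which commutes with $G_0$, and consider
$$H_\tau(g)=(1-\tau)\la_*G_0g+\tau(\psi_*+\la_*G_0\Pi g),\qquad0\leq\tau\leq1.$$
Since $\psi_*+\mathcal R\subset X$, this compact homotopy maps $X$ into $X$. Let $g=H_\tau(g)$ with $\tau>0$. Applying $\Pi$, we get $\Pi g=\la_*G_0\Pi g$, so $\Pi g=0$. Then
$$g-\psi_*=(1-\tau)\la_*G_0(g-\psi_*).$$
On functions with zero spherical means, $\la_*G_0$ has norm $1$ in $L^2$. Hence $g=\psi_*$. Thus $\Phi_0=H_0$ and $H_1$ have the same index on large balls. Now $H_1$ takes values in $\psi_*+\mathcal R$. By the permanence property, its index is the Leray--Schauder degree of the linear isomorphism $I-\la_*G_0$ of $\mathcal R$, which is $\pm1$.

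Consequently $\Phi_1$ has a fixed point. This is the required eigenfunction, and $\Lambda_2\leq\la<\tilde\la_1^-$ by \eqref{window}.

It remains to prove that $\Lambda_2>\tilde\la_1^+$. By Lemma \ref{comp}, $\Lambda_2$ has a sign changing eigenfunction $\psi$. Suppose that $\Lambda_2\leq\tilde\la_1^+$. Then $\psi$ is foliated Schwarz symmetric by Corollary \ref{cor}, and it is not radial by the result of \cite{BLP} recalled above. This contradicts \eqref{window}.
\end{proof}

By Corollary \ref{cor}, every eigenfunction of $\Mp$ with eigenvalue below $\nu_2^+(\Mp,e)$ is foliated Schwarz symmetric. We do not know whether $\Lambda_2$ lies in this range for all $\alpha<\beta$, nor whether the eigenvalue in Theorem \ref{spec} can always be taken equal to $\Lambda_2$.

\begin{thebibliography}{99}

\bibitem{AP} A. Aftalion, F. Pacella, \emph{Qualitative properties of nodal solutions of semilinear elliptic equations in radially symmetric domains}, C. R. Math. Acad. Sci. Paris 339 (2004), 339--344.

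\bibitem{Am} H. Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. 18 (1976), 620--709.

\bibitem{Ar} S. N. Armstrong, \emph{Principal eigenvalues and an anti-maximum principle for homogeneous fully nonlinear elliptic equations}, J. Differential Equations 246 (2009), 2958--2987.

\bibitem{BWW} T. Bartsch, T. Weth, M. Willem, \emph{Partial symmetry of least energy nodal solutions to some variational problems}, J. Anal. Math. 96 (2005), 1--18.

\bibitem{BNV} H. Berestycki, L. Nirenberg, S. R. S. Varadhan, \emph{The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. 47 (1994), 47--92.

\bibitem{BLP} I. Birindelli, F. Leoni, F. Pacella, \emph{Symmetry and spectral properties for viscosity solutions of fully nonlinear equations}, arXiv:1508.00708 (2015).

\bibitem{Br} F. Brock, \emph{Symmetry and monotonicity of solutions to some variational problems in cylinders and annuli}, Electron. J. Differential Equations 2003, no. 108.

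\bibitem{BEQ} J. Busca, M. J. Esteban, A. Quaas, \emph{Nonlinear eigenvalues and bifurcation problems for Pucci's operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 187--206.

\bibitem{CC} L. A. Caffarelli, X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DLS} F. Da Lio, B. Sirakov, \emph{Symmetry results for viscosity solutions of fully nonlinear uniformly elliptic equations}, J. Eur. Math. Soc. 9 (2007), 317--330.

\bibitem{D} E. N. Dancer, \emph{Global breaking of symmetry of positive solutions on two-dimensional annuli}, Differential Integral Equations 5 (1992), 903--913.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

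\bibitem{II} N. Ikoma, H. Ishii, \emph{Eigenvalue problem for fully nonlinear second-order elliptic PDE on balls}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 783--812.

\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{P} F. Pacella, \emph{Symmetry results for solutions of semilinear elliptic equations with convex nonlinearities}, J. Funct. Anal. 192 (2002), 271--282.

\bibitem{PW} F. Pacella, T. Weth, \emph{Symmetry of solutions to semilinear elliptic equations via Morse index}, Proc. Amer. Math. Soc. 135 (2007), 1753--1762.

\bibitem{SaW} A. Salda\~na, T. Weth, \emph{Asymptotic axial symmetry of solutions of parabolic equations in bounded radial domains}, J. Evol. Equ. 12 (2012), 697--712.

\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

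\bibitem{SS} L. Silvestre, B. Sirakov, \emph{Boundary regularity for viscosity solutions of fully nonlinear elliptic equations}, Comm. Partial Differential Equations 39 (2014), 1694--1717.

\bibitem{SW} D. Smets, M. Willem, \emph{Partial symmetry and asymptotic behavior for some elliptic variational problems}, Calc. Var. Partial Differential Equations 18 (2003), 57--75.

\bibitem{T} N. S. Trudinger, \emph{Comparison principles and pointwise estimates for viscosity solutions of nonlinear elliptic equations}, Rev. Mat. Iberoamericana 4 (1988), 453--468.

\end{thebibliography}

\end{document}
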